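\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Tor}{\mathcal T}
\newcommand{\bu}{\bullet}
\newcommand{\gap}[3]{{#1}\,#2\,{#3}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lz}{\mathsf z}
\newcommand{\ba}{\bar{\mathsf a}}
\newcommand{\bb}{\bar{\mathsf b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title[Torsion in the independence complex of toric grids]
{Torsion of every order in the independence complex of toric square grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
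The independent sets of a graph form a simplicial complex, whose reduced Euler characteristic is, up to sign, the partition function of the hard-particle model at activity $-1$. For square grids this number is remarkably simple, and the published computations of homotopy types give wedges of spheres. For the ordinary toric grid, where this simplicity was first observed, much less is known about the topology.

We compute the lowest integral cohomology groups of the independence complex of the $N\times n$ torus, for every $N\ge 12$ congruent to $2$ modulo $5$, in a range of degrees whose length grows linearly with $n$. These groups have torsion of unbounded order. Every finite cyclic group is a direct summand of the homology of some torus, and every finite abelian group is a subgroup.

The proof lifts the transfer matrix to the inverse Serre functor of a poset. In low degrees, the trace of its powers is the twisted Hochschild homology of a Nakayama algebra, which describes one defect moving in a densest packing of crosses.
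\end{abstract}

\maketitle

\section{Introduction}

Place particles on some vertices of a graph $G$, never on two adjacent ones. The occupied vertices form an \emph{independent set} $I$, and the partition function of this hard-particle model is
$$
Z_G(u)=\sum_I u^{|I|}.
$$
When $G$ is a piece of the square lattice, this is the hard-square model. It has not been solved, but it behaves like a solvable model at $u=-1$. Let $\Tor(N,n)$ be the $N\times n$ grid with toric boundary conditions, that is, the Cartesian product of two cycles of lengths $N,n\ge3$. Fendley, Schoutens and van Eerten~\cite{FSE} conjectured, and Jonsson~\cite{J1} proved, that $Z_{\Tor(N,n)}(-1)=1$ when $N$ and $n$ are coprime. For general sizes, Jonsson expressed this number as a signed count of tilings of the torus by rhombi of areas $4$ and $5$, plus a bounded correction.

The independent sets of $G$ are the faces of the \emph{independence complex} $\Sigma(G)$. We grade its reduced cohomology by the number of particles:
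$$
H^d(G)=\tilde H^{d-1}(\Sigma(G);\Z).
$$
Then $Z_G(-1)$ is the alternating sum of the ranks of these groups. The rank of $H^d(G)$ is also the number of ground states with $d$ fermions in a supersymmetric lattice model~\cite{HHFS}.

Bousquet-M\'elou, Linusson and Nevo~\cite{BLN} found a topological reason for the simplicity of $Z_G(-1)$. For tilted rectangles, tilted cylinders and parallelograms, they proved that $\Sigma(G)$ is contractible or homotopy equivalent to a wedge of spheres. They left the toric case open. Wedges of spheres were later found for several families of thin cylinders~\cite{Thapper,Iriye,Ada}, and for rectangles of width at most $6$~\cite{MW1,MW2}. On the torus, Jonsson~\cite{J2} constructed spherical homology classes from rhombus tilings. Huijse and Schoutens~\cite{HS} showed that tilings count the Betti numbers, up to a bounded correction, for certain tori having a diagonal period. All this suggests that the toric complexes are built from spheres in a simple way.

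\medskip
The aim of this paper is to show that they are not, and to compute what happens instead. Let $N=5k+2$ with $k\ge2$. Theorem~\ref{thm:main} gives the groups $H^d(\Tor(N,n))$ explicitly for all
$$
d<\left(k+\tfrac35\right)n-\kappa,
$$
where $\kappa$ depends only on $N$. The first non-zero group has degree $(k+\frac12)n+O(1)$, so the range contains a number of non-zero groups that is linear in $n$. Their torsion grows with $N$. For instance, $\Z/5$ occurs for $\Tor(22,n)$ when $n$ is even and large. More generally, we prove the following (Corollary~\ref{cor:torsion}).

\begin{quote}
\emph{Let $m\ge2$. For all large $n\equiv 6 \pmod{12}$, the homology of $\Sigma(\Tor(15m-3,n))$ has a direct summand $\Z/m$, in a number of degrees that grows linearly with $n$.}
\end{quote}

Thus no prime is spared: for every $p$, the Betti numbers of some ordinary torus are larger in characteristic $p$ than in characteristic $0$.

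The torsion has a concrete origin. The sparsest of Jonsson's tilings uses only rhombi of area $5$. Its vertices are the centres of five-site crosses that partition the lattice. On a cylinder of circumference $5k+2$ this pattern does not close up, and the cheapest repair is a single defect line. The defect has $2N$ positions, arranged in a cycle, and there is a morphism from each position to the next. Any $2k+1$ consecutive morphisms have a non-zero composite, but $2k+2$ of them compose to zero. Differentiating this relation produces the torsion.

\medskip
The paper is organized as follows. In Section~\ref{sec:functor} we replace the transfer matrix by a functor $T$, and show that the trace of $T^n$ is the cochain complex of the torus. In Section~\ref{sec:patterns} we follow the action of $T$ on a finite generating set, and attach a density to each generator. Section~\ref{sec:minimal} describes the generators of minimal density, and proves that they alone matter in low degrees. The cohomology is computed in Section~\ref{sec:torus}. We end with some open questions.

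Several ingredients come from earlier work. The splitting of a family of independent sets at a vertex is the basic step of the matching trees of~\cite{BLN}. The exchanges of letters in Section~\ref{sec:patterns} are Jonsson's rhombi~\cite{J1}. The treatment of runs of three sites, with a quantity that can only decrease, follows Adamaszek's analysis of the Euler characteristic of even cylinders~\cite{Ada}. The idea of following interval modules under the Serre functor of a poset has been used to study Coxeter transformations and fractional Calabi--Yau properties~\cite{Yil,Rog,Got,Kle}. Finally, the mechanism that creates torsion is familiar from truncated polynomial and quiver algebras~\cite{HM,Sk}.

\section{A transfer functor for independence complexes}\label{sec:functor}

\subsection{Generalities}
Fix $N\ge3$. Let $V=\Z/N$, viewed as a cycle, and let $\Sigma$ be the poset of its independent sets, including $\emptyset$. For $C\subseteq V$, write $C^+=C\cup(C+1)\cup(C-1)$.

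A \emph{module} is a covariant functor $X$ from $\Sigma$ to abelian groups. Complexes are graded cohomologically, and $\Z[p]$ sits in degree $-p$. Let $\D$ be the derived category of bounded complexes of finitely generated modules, and let $\Ext^i(X,Y)=\Hom_\D(X,Y[i])$. We denote by $|f|$ the degree of $f\in\Ext^*(X,Y)$. An object is \emph{built from} a family if it lies in the triangulated subcategory generated by that family.

An order-convex subset of $\Sigma$ defines a module, with value $\Z$ on this subset, value $0$ elsewhere, and identity maps wherever possible. Let $P_\tau$ and $I_\tau$ be the modules supported on $\{C:\tau\subseteq C\}$ and $\{C:C\subseteq\tau\}$ respectively. We have $\Hom(P_\tau,X)=X(\tau)$, so $P_\tau$ is projective.

The \emph{cube} on a finite set $U$ is the augmented chain or cochain complex of the full simplex on $U$. It is acyclic unless $U=\emptyset$. As a first application, every module $Y$ has the Koszul resolution
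\begin{equation}\label{eq:koszul}
\bigoplus_{\sigma\subseteq\tau}Y(\sigma)\otimes P_\tau\,[\,|\tau\setminus\sigma|\,]\longrightarrow Y .
\end{equation}
The differential moves an element of $\tau\setminus\sigma$ either out of $\tau$ or into $\sigma$, with opposite signs. Indeed, evaluate at $C$ and filter by $|\sigma|$: the sum over $\tau$ is the cube on $C\setminus\sigma$. In particular, every object of $\D$ is represented by a bounded complex of projectives.

\subsection{The functor and its trace}
For a complex of modules $X$, define
$$
(TX)(C')=\bigoplus_{C\cap C'=\emptyset}X(C)\,[-|C|].
$$
Besides the differential of $X$, the differential adds a vertex to $C$, with the usual simplicial sign. For $C'\subseteq C''$, the structure map is the projection. The functor $T$ is exact. On Euler characteristics it acts as the row transfer matrix of the hard-square model at activity $-1$.

\begin{Lemma}\label{lem:serre}
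The functor $T$ is an auto-equivalence of $\D$. There are linear forms $\int_X:\Ext^0(TX,X)\to\Z$ such that
\begin{equation}\label{eq:serre}
\int_Y f\circ h=(-1)^{|f|}\int_X h\circ T(f)
\end{equation}
for all $f\in\Ext^i(X,Y)$ and $h\in\Ext^{-i}(TY,X)$. If $\Ext^*(X,X)=\Z$, then $\int_X$ is an isomorphism.
\end{Lemma}
\begin{proof}
Let $\nu$ be the Nakayama functor (see~\cite{Happel}). It acts on complexes of projectives by replacing $P_\tau$ by $I_\tau$, and each inclusion $P_\tau\subseteq P_{\tau'}$ by the surjection $I_\tau\to I_{\tau'}$. The complex $\RHom(Y,I_\tau)$ is the derived $\Z$-dual of $Y(\tau)$. Hence there is a natural quasi-isomorphism
$$
\RHom(Y,\nu X)\simeq\RHom(X,Y)^*.
$$
Applying it twice shows that $\nu$ is fully faithful. Each module supported at a single element of $\Sigma$ is built from the $I_\tau$, so $\nu$ is an equivalence.

Now $(TI_\tau)(C')$ is the cube on $\tau\setminus C'$. This gives quasi-isomorphisms $P_\tau\to TI_\tau$, compatible with the above maps. Thus $T$ is inverse to $\nu$, and $\RHom(TY,X)\simeq\RHom(X,Y)^*$. Define $\int_X$ by taking $Y=X$ and evaluating at the identity. Formula~\eqref{eq:serre} expresses naturality in $X$ and $Y$, with the Koszul sign $(-1)^{|f||h|}=(-1)^{|f|}$.
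\end{proof}

For a differential graded functor $\Phi$ on complexes of modules, define its \emph{trace} to be the complex
\begin{equation}\label{eq:trace}
\tr\Phi=\bigoplus_{\sigma\subseteq\tau}(\Phi P_\tau)(\sigma)\,[\,|\tau\setminus\sigma|\,],
\end{equation}
with differential as in~\eqref{eq:koszul}.

\begin{Proposition}\label{prop:trace}
For $n\ge3$, we have $H^d(\tr T^n)\cong H^d(\Tor(N,n))$.
\end{Proposition}
\begin{proof}
The complex $(T^nP_\tau)(\sigma)$ has a basis of sequences $(C_1,\dots,C_n)$ in $\Sigma$, with consecutive terms disjoint, such that $\tau\subseteq C_1$ and $C_n\cap\sigma=\emptyset$. Such a sequence has degree $\sum|C_i|$, and the differential is the simplicial coboundary.

Map $\tr T^n$ to the augmented cochain complex of $\Sigma(\Tor(N,n))$ as follows. A basis element with $\sigma=\tau$ and $C_1\cap C_n=\emptyset$ goes to the independent set with rows $C_1,\dots,C_n$. All other basis elements go to $0$. This is a chain map, because the two ways of moving an element of $\tau\setminus\sigma$ cancel.

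Filter both sides by $\sum|C_i|$. For a fixed sequence, the sum over $(\sigma,\tau)$ is a tensor product of one complex for each $v\in C_1$. If $v\notin C_n$, this factor is the chain complex of an interval, with its augmentation to $\Z$. If $v\in C_n$, it is an acyclic two-term complex. Hence the map is a quasi-isomorphism.
\end{proof}

\section{Patterns and their evolution}\label{sec:patterns}

From now on, $N=5k+2$ with $k\ge2$. All constants implied by $O(1)$ depend only on $N$.

\subsection{Patterns and states}
For $\sigma\in\Sigma$ and $R\subseteq V\setminus\sigma^+$, let $M(\sigma,R)$ be the module supported on
$$
\{C\in\Sigma:\ \sigma\subseteq C\subseteq\sigma\cup R\}.
$$
\emph{Splitting} at a vertex $v\in R$ gives the exact sequence
\begin{equation}\label{eq:split}
0\to M(\sigma\cup\{v\},R\setminus\{v\}^+)\to M(\sigma,R)\to M(\sigma,R\setminus\{v\})\to0 .
\end{equation}

A \emph{pattern} is a module $M(\sigma,\lambda)$ with $\sigma\cup\lambda$ independent. We picture it as a set of \emph{points} on the cycle. The points of $\sigma$ are black ($\bu$), and those of $\lambda$ are white ($\circ$). For patterns, \eqref{eq:split} reads:

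\begin{quote}
$(*)$ \ Consider three patterns that differ only at $v$, which is respectively black, white and absent. Each of them is built from the other two.
\end{quote}

The complex $(TM(\sigma,\lambda))(C')$ is zero if $C'$ meets $\sigma$. Otherwise it is the cube on $\lambda\setminus C'$, shifted by $|\sigma|$. Therefore
\begin{equation}\label{eq:step}
TM(\sigma,\lambda)\cong M(\lambda,R)\,[-|\sigma|],\qquad R=V\setminus(\lambda^+\cup\sigma).
\end{equation}
In words, black points disappear, white points turn black, and the \emph{free sites}, which form the set $R$, may receive new points.

Two consecutive points of a pattern delimit a \emph{gap}. We write, for instance, $\gap\bu3\circ$ for a black point at $x$ followed by a white point at $x+3$. The gaps $\gap\bu3\bu$ and $\gap\circ3\circ$ are called \emph{irregular}. A \emph{state} is a non-empty pattern such that
\begin{itemize}
\item every gap has length $2$ or $3$, or is $\gap\bu4\bu$, and
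\item at most one gap is irregular.
\end{itemize}

\begin{Lemma}\label{lem:generate}
Every $P_\tau$ is built from states.
\end{Lemma}
\begin{proof}
The module $P_\tau$ is an iterated extension of patterns $M(\sigma,\emptyset)$. By $(*)$, we may insert a point of both colours in the empty pattern, or in any gap of length at least $4$. So it suffices to treat patterns whose gaps all have length $2$ or $3$.

Suppose that such a pattern has at least two irregular gaps. Let $(p,q)$ be one of them, and let $r$ be the point after $q$. By $(*)$, the pattern is built from the one in which the colour of $q$ is changed and the one in which $q$ is deleted.

If $r-q=3$, changing the colour of $q$ either removes two irregular gaps or moves the irregular gap to $(q,r)$. Deleting $q$ leaves a gap of length $6$, which we cut into three gaps of length $2$. This removes at least one irregular gap.

If $r-q=2$, changing the colour of $q$ removes an irregular gap. Deleting $q$ leaves a gap of length $5$, in which we insert the point $p+2$. One choice of its colour removes an irregular gap, and the other moves it to $(p+2,r)$.

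In all cases, either the number of irregular gaps decreases, or the chosen one moves a step closer to the next. The lemma follows by induction.
\end{proof}

\subsection{One step}
Draw black points at height $0$ and white points at height $1$. We join consecutive points of a state by paths made of the steps
$$
\la=(2,1),\quad \lb=(1,2),\quad \ba=(2,-1),\quad \bb=(1,-2),\quad \lz=(3,0),
$$
as prescribed by the second column of Table~\ref{tab:gaps}. This attaches a cyclic word to each state. Let $a,b,\bar a,\bar b,z$ be the numbers of occurrences of the five letters. Then $z\le1$. Since the path closes up,
\begin{equation}\label{eq:close}
Y:=a+2b=\bar a+2\bar b>0,\qquad N=2a+b+2\bar a+\bar b+3z .
\end{equation}
The \emph{complexity} of the state is the pair $(z,a+\bar a)$, ordered lexicographically. A \emph{swap} exchanges a letter $\ba$, $\bb$ or $\lz$ with a letter $\la$ or $\lb$ that immediately follows it.

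\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
gap & word & free sites & new point & new word\\ \hline
$\gap\bu2\circ$ & $\la$ & none & & $\la$\\
$\gap\circ2\bu$ & $\ba$ & none & & $\ba$\\
$\gap\circ2\circ$ & $\bb\lb$ & none & & $\bb\lb$\\
$\gap\bu2\bu$ & $\bb\lb$ & $1$ & $\circ$ at $1$ & $\lb\bb$\\
$\gap\bu3\circ$ & $\ba\lb$ & $1$ & $\circ$ at $1$ & $\lb\ba$\\
$\gap\circ3\bu$ & $\bb\la$ & $2$ & $\circ$ at $2$ & $\la\bb$\\
$\gap\bu4\bu$ & $\ba\la$ & $1,2,3$ & $\bu$ at $2$ & $\la\ba$\\
$\gap\circ3\circ$ & $\lz$ & none & & $\lz$\\
$\gap\bu3\bu$ & $\lz$ & $1,2$ & \multicolumn{2}{c}{see the proof of Lemma~\ref{lem:step}}
\end{tabular}
\medskip
\caption{The gaps of a state and their evolution. Sites are counted from the left end of the gap.}
\label{tab:gaps}
\end{table}

\begin{Lemma}\label{lem:step}
Let $X=M(\sigma,\lambda)$ be a state. Then $TX[\,|\sigma|\,]$ is isomorphic in $\D$ to a module having a finite filtration with the following properties.
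\begin{enumerate}
\item One subquotient is a state $X'$. Its points are those of $\lambda$ together with some new points. Its path is obtained from that of $X$ by one swap for each new point, and lies one unit higher in the coordinates of $X$.
\item All other subquotients are built from states of smaller complexity than $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Apply~\eqref{eq:step}. The free sites are listed in Table~\ref{tab:gaps}. In each gap $\gap\bu4\bu$ or $\gap\bu3\bu$, split at site $2$. This filters $M(\lambda,R)$ by patterns, one for each choice of alternatives:
\begin{itemize}
\item in a gap $\gap\bu4\bu$, a black point at $2$, or white points at $1$ and $3$;
\item in a gap $\gap\bu3\bu$, a black point at $2$, or a white point at $1$.
\end{itemize}
We keep the coordinates of $X$. Thus the black points of a new pattern have height $1$, and its white points have height $2$.

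Assume first that there is no gap $\gap\bu3\bu$. Replace the word of each gap by the new word in the last column of the table. For the second alternative in $\gap\bu4\bu$, use the word $\lb\bb\lb\bb$. The resulting path passes through the new points. Each old black point is now preceded by $\ba$ or $\bb$, and followed by $\la$ or $\lb$. When this point disappears, the gap that spans it therefore carries the word $\ba\la$, $\ba\lb$, $\bb\la$ or $\bb\lb$. The gap is respectively $\gap\bu4\bu$, $\gap\bu3\circ$, $\gap\circ3\bu$ or $\gap\circ2\circ$, in agreement with the second column. The remaining new gaps have length $2$, or are a gap $\gap\bu3\bu$ coming from $\gap\circ3\circ$, and they too carry the prescribed words. So every subquotient is a state. Choosing the first alternative everywhere gives $X'$. Each use of the second alternative decreases $a+\bar a$ by $2$.

Now suppose that there is a gap $\gap\bu3\bu$, with ends at $0$ and $3$. Make the choices in all other gaps first. The letter following $\lz$ is then $\lb$ or $\la$.
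\begin{itemize}
\item If it is $\lb$, the next new point is white and lies at $4$. A white point at $1$ creates a gap $\gap\circ3\circ$, and performs the swap $\lz\lb\to\lb\lz$. A black point at $2$ replaces $\lz\lb$ by $\la\la$, and gives a state with $z=0$.
\item If it is $\la$, the next new point is black and lies at $5$. A black point at $2$ creates a gap $\gap\bu3\bu$, and performs the swap $\lz\la\to\la\lz$. A white point at $1$ creates a gap $\gap\circ4\bu$. Inserting its midpoint by $(*)$ gives two states with $z=0$.
\end{itemize}
In all four cases the old point $0$ is followed by $\la$ or $\lb$, so the gap spanning it is treated as before. The state $X'$ is obtained by performing the swap here and choosing the first alternative in every $\gap\bu4\bu$. Any other choice decreases $z$, or preserves $z$ and decreases $a+\bar a$.
\end{proof}

\subsection{Densities}
Iterating Lemma~\ref{lem:step} gives states $X_0=X,X_1,X_2,\dots$, all with the same numbers of letters. Let $d_t$ be the total number of black points in $X_0,\dots,X_{t-1}$.

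\begin{Lemma}\label{lem:density}
We have $d_t=s(X)\,t+O(1)$, where the \emph{density} $s(X)$ satisfies
\begin{equation}\label{eq:density}
s(X)=\frac{(a+b)(\bar a+\bar b+z)}{Y},\qquad
5s(X)-N=\frac{a\bar a+b\bar b+z(2a-b)}{Y}.
\end{equation}
\end{Lemma}
\begin{proof}
Each step deletes the black points, and creates one point per swap. Hence $d_t$ is the number of swaps in the first $t$ steps, up to $O(1)$.

Put $\alpha=a+b$ and $\alpha'=\bar a+\bar b+z$. Unroll the cyclic word, and encode it as a staircase in $\Z^2$, with a horizontal step for each $\la$ or $\lb$ and a vertical step for each other letter. The staircase has period $(\alpha,\alpha')$. Swaps preserve the order of the letters within each of the two classes. So, throughout the evolution, a vertex $(i,j)$ of the staircase corresponds to a vertex of the path of height $Y(i/\alpha-j/\alpha')+O(1)$. After $t$ steps all heights are $t+O(1)$, and the staircase has thus moved to the right by $\alpha t/Y+O(1)$. It has swept $\alpha\alpha' t/Y+O(1)$ unit squares per period, one for each swap. This proves the first formula.

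For the second one, \eqref{eq:close} gives
\begin{align*}
NY&=(2a+b)(\bar a+2\bar b)+(2\bar a+\bar b+3z)(a+2b)\\
&=4a\bar a+5a\bar b+5b\bar a+4b\bar b+z(3a+6b).\qedhere
\end{align*}
\end{proof}

The reflection $x\mapsto-x$ takes states to states and exchanges $(a,b)$ with $(\bar a,\bar b)$. It preserves complexity. We call a state \emph{minimal} if $z=0$ and
$$
(a,b,\bar a,\bar b)=(2k,1,0,k+1)\quad\hbox{or}\quad(0,k+1,2k,1).
$$
Minimal states have density $k+\frac12$.

\begin{Lemma}\label{lem:gap}
If $X$ is not minimal and $b\le\bar b$, then $s(X)\ge k+\frac35$.
\end{Lemma}
\begin{proof}
We must show that $5s(X)-N\ge1$. Note that $a\ge\bar a$ by~\eqref{eq:close}.

Suppose that $z=0$ and $\bar a=0$. Then $Y=2\bar b$ and $5s(X)-N=b/2$. Moreover $2N=5a+4b$, so $b\equiv1\pmod5$. Since $X$ is not minimal, $b\ge6$.

Suppose that $z=0$ and $\bar a\ge1$. We need $a\bar a+b\bar b\ge a+2b$. This is clear if $b=0$ or $\bar b\ge2$. Otherwise $b=\bar b=1$, $a=\bar a$ and $N=4a+2$. Then $a\ge3$, and the inequality holds again.

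Suppose that $z=1$. We need $a\bar a+a+b\bar b\ge3b$. This is clear if $b=0$ or $\bar b\ge3$. Otherwise $1\le b\le\bar b\le2$, and $b\bar b\ge3b-2$. In this case $a\ge2$, since $a\le1$ would give $N\le11$.
\end{proof}

\section{The states of minimal density}\label{sec:minimal}

Put $\ell=2k+2$. We shall use the identity $5(\ell-1)=2N+1$.

\subsection{The algebra of extensions}
For $c\in\Z/2N$, define
$$
S_c=\{c,c+5,\dots,c+10k\}\subseteq\Z/2N .
$$
Consecutive elements of $S_c$ differ by $5$, except for one difference equal to $4$. For $y\in\Z$, let
$$
\Pi_y=\Pi_y(c)=\{x\in V:\ 2x+y\in S_c\},\qquad F_c=M(\Pi_0,\Pi_1).
$$
The pattern $F_c$ has one gap $\gap\bu2\bu$ or $\gap\circ2\circ$, and its other gaps alternate between $\gap\bu2\circ$ and $\gap\circ3\bu$. By Table~\ref{tab:gaps}, the $2N$ patterns $F_c$ are exactly the minimal states with $\bar a=0$. The other minimal states are their reflections $\bar F_c$.

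The intervals $[s-2,s+2]$, for $s\in S_c$, cover $\Z/2N$. They overlap only at $c-2$, which is an endpoint of two of them. It follows that
\begin{equation}\label{eq:partition}
V=\Pi_{y-1}\sqcup\Pi_y^+\sqcup\Pi_{y+1}\qquad\hbox{for all }y.
\end{equation}
Let $\pi(c)\in\{0,1\}$ be the parity of $c$. Then $|\Pi_0(c)|=k+1-\pi(c)$, and~\eqref{eq:step} gives isomorphisms
\begin{equation}\label{eq:theta}
\theta_c\in\Ext^{k+1-\pi(c)}(F_{c-1},TF_c).
\end{equation}
By~\eqref{eq:partition} again, $F_c$ has the projective resolution
$$
K_c=\bigoplus_{U\subseteq\Pi_{-1}}P_{\Pi_0\cup U}\,[\,|U|\,].
$$
Indeed, for $C\supseteq\Pi_0$, the complex $K_c(C)$ is the cube on $C\cap\Pi_{-1}$.

\begin{Proposition}\label{prop:algebra}
There are classes $\beta_c\in\Ext^{\pi(c)}(F_c,F_{c+5})$ with the following property. For $0\le j<\ell$, the group $\Ext^*(F_c,F_{c+5j})$ is free of rank one, and is generated by the composite $\beta^j$ of $j$ consecutive classes. All other $\Ext$ groups between the $F_c$ vanish, and so do all $\Ext$ groups between $F_c$ and $\bar F_{c'}$, in both directions.
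\end{Proposition}
\begin{proof}
Let $X'$ be a minimal state, with rows $\Pi'_y$. Then
\begin{equation}\label{eq:hom}
\Hom(K_c,X')=\bigoplus_{U\subseteq\Pi_{-1}}X'(\Pi_0\cup U)\,[-|U|].
\end{equation}
Suppose that $\Ext^*(F_c,X')\ne0$. Then $\Pi_0\subseteq\Pi'_0\cup\Pi'_1$. Since $T$ is an equivalence that shifts the rows, we obtain
\begin{equation}\label{eq:rows}
\Pi_y\subseteq\Pi'_y\cup\Pi'_{y+1}\qquad\hbox{for all }y .
\end{equation}

Take $X'=\bar F_{c'}$. Then~\eqref{eq:rows} says that $-2x+y\in S_{c'}\cup(S_{c'}-1)$ whenever $x\in\Pi_y$. The set of such pairs $(x,y)$ is invariant under translation by $(-1,2)$. So $S_{c'}\cup(S_{c'}-1)$ contains an entire arithmetic progression of difference $4$. This is impossible, as it misses $c'+1$, $c'+2$, $c'+3$ and $c'+8$. The other direction follows by reflection.

Take $X'=F_{c'}$. Then~\eqref{eq:rows} says that $S_{c'}$ is obtained from $S_c$ by adding $0$ or $1$ to each element. Consecutive elements of $S_{c'}$ differ by at most $5$. Hence the elements that move are the first $j$ among $c,c+5,\dots,c+10k$, for some $0\le j<\ell$. This means that $c'=c+5j$.

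We now construct $\beta_c$. The set $S_{c+5}$ is obtained from $S_c$ by replacing $c$ by $c+1$.
\begin{itemize}
\item If $c=2x$, then $\Pi_0$ loses $x$ and $\Pi_{-1}$ gains $x+1$. The inclusions $P_{\Pi_0\cup U}\subseteq P_{(\Pi_0\setminus\{x\})\cup U}$ define a chain map $\beta_c:K_c\to K_{c+5}$ of degree $0$.
\item If $c=2x-1$, then $x$ moves from $\Pi_{-1}$ to $\Pi_0$. Define $\beta_c$ to be zero on the summands with $x\notin U$. Send the others identically to the summands indexed by $U\setminus\{x\}$, with the sign of contraction in an exterior algebra. This is a chain map of degree $1$.
\end{itemize}
Fix $0\le j<\ell$, and let $U_0$ be the set of $x$ such that $2x-1$ is among the first $j$ elements of $S_c$. For $X'=F_{c+5j}$ we have $\Pi'_0\subseteq\Pi_0\cup U_0\subseteq\Pi'_0\cup\Pi'_1$ and $U_0\subseteq\Pi'_0$. No other element of $\Pi_{-1}$ lies in $\Pi'_0\cup\Pi'_1$. So the only non-zero summand of~\eqref{eq:hom} is the one with $U=U_0$, and it is $\Z$. The composite $\beta^j$ sends the summand $U_0$ of $K_c$ to the summand $\emptyset$ of $K_{c+5j}$ by an inclusion, up to sign. It therefore represents a generator.
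\end{proof}

Since $5$ is invertible modulo $2N$, the arrows $\beta_c$ form one cycle of length $2N$ and total degree $N$. Let $B$ be the path algebra of this cycle over $\Z$, modulo all paths of length $\ell$. This is a graded self-injective Nakayama algebra. By Proposition~\ref{prop:algebra}, the $\Ext$ algebra of the $4N$ minimal states is $B\times B$.

As $T$ is an equivalence, there are signs $\epsilon_c$ such that
\begin{equation}\label{eq:epsilon}
T(\beta_c)\,\theta_c=\epsilon_c\,\theta_{c+5}\,\beta_{c-1}.
\end{equation}

\begin{Lemma}\label{lem:sign}
The product of the $2N$ signs $\epsilon_c$ is $(-1)^N$.
\end{Lemma}
\begin{proof}
The class $\omega_c=\beta^{\ell-1}\theta_c^{-1}$ generates $\Ext^*(TF_c,F_c)$. By Lemma~\ref{lem:serre}, it has degree $0$ and $\int\omega_c=\pm1$. Apply~\eqref{eq:serre} with $f=\beta_c$ and $h=\beta^{\ell-2}\theta_{c+5}^{-1}$. We have $f\circ h=\omega_{c+5}$, and~\eqref{eq:epsilon} gives $h\circ T(f)=\epsilon_c\,\omega_c$. Thus $\int\omega_{c+5}=(-1)^{\pi(c)}\epsilon_c\int\omega_c$. It remains to multiply over all $c$.
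\end{proof}

We shall use the standard projective resolution $W$ of $B$ as a bimodule~\cite{Sk}. It is the lift to the cycle of the periodic resolution of $\Z[\beta]/(\beta^\ell)$. The bimodule $W_p$ has one generator $[\gamma]$ for each path $\gamma$ of length $w_p$ in the cycle, where
$$
w_{2i}=\ell i,\qquad w_{2i+1}=\ell i+1 .
$$
This generator has the same endpoints and the same degree as $\gamma$. The differential is
\begin{equation}\label{eq:W}
\partial[\gamma]=
\begin{cases}
\beta[\cdot]-[\cdot]\beta & \hbox{if $p$ is odd},\\[2pt]
\sum_{j=0}^{\ell-1}\beta^{\ell-1-j}[\cdot]\beta^{j} & \hbox{if $p$ is even},
\end{cases}
\end{equation}
where, in each term, the bracket contains the remaining part of $\gamma$.

\subsection{Approximation by minimal states}
Let $\mathcal K$ be the set formed by the $K_c$ and their reflections. For a complex of modules $X$, consider the bar construction
$$
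\Gamma X=\bigoplus_{p\ge0}\ \bigoplus_{L_0,\dots,L_p\in\mathcal K}
\Hom(L_0,X)\otimes\Hom(L_1,L_0)\otimes\cdots\otimes\Hom(L_p,L_{p-1})\otimes L_p\,[p].
$$
Let $QX$ be the cone of the evaluation map $\Gamma X\to X$. The functors $\Gamma$ and $Q$ preserve quasi-isomorphisms and exact triangles. For $X\in\mathcal K$, the usual extra degeneracy contracts $QX$. Hence $Q$ kills all minimal states.

The filtration by $p$ is increasing, exhaustive and bounded below, so its spectral sequence converges. The complexes $\Hom(L,L')$ and $L(C)$, for $L,L'\in\mathcal K$, are free over $\Z$ and have free cohomology. By the K\"unneth formula, the first page is the corresponding bar complex over $B\times B$. The second page can therefore be computed with $W$.

\begin{Lemma}\label{lem:bounded}
For every $X\in\D$, the cohomology of $QX$ is bounded below.
\end{Lemma}
\begin{proof}
A path of length $w$ has degree at least $(w-1)/2$. The graded groups $\Ext^*(L,X)$ and $H^*(L(C))$ are bounded. So the term of the spectral sequence for $(\Gamma X)(C)$ that comes from $W_p$ lies in total degrees at least
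$$
\tfrac12w_p-p-\mathrm{const}\ \ge\ \tfrac12(k-1)\,p-\mathrm{const}.
$$
This is bounded below as $p$ varies.
\end{proof}

\begin{Proposition}\label{prop:approx}
There is a constant $\kappa$, depending only on $N$, such that
$$
H^d(\tr\Gamma T^n)\cong H^d(\Tor(N,n))\qquad\hbox{for all $n\ge3$ and }d<(k+\tfrac35)n-\kappa .
$$
\end{Proposition}
\begin{proof}
Put $s=k+\frac35$. Call $X\in\D$ \emph{negligible} if there is a constant $\kappa_X$ such that, for all $n\ge0$, the complex $QT^nX$ has no cohomology in degrees less than $sn-\kappa_X$. Negligible objects form a triangulated subcategory, which is stable under reflection. We show by induction on complexity that every state $X$ is negligible.

If $X$ is minimal, then $T^nX$ is a shift of a minimal state, and $QT^nX$ is acyclic. Otherwise we may assume, after a reflection, that $b\le\bar b$. By Lemma~\ref{lem:step}, the object $T^nX$ is an iterated extension of
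$$
X_n[-d_n]\qquad\hbox{and of objects}\qquad T^{n-t}X''[-d_t],\quad 1\le t\le n .
$$
Here $X''$ ranges over a finite set of patterns that are built from states of smaller complexity. These patterns are negligible by induction. By Lemmas~\ref{lem:density} and~\ref{lem:gap}, we have $d_t\ge st-O(1)$. By Lemma~\ref{lem:bounded}, the cohomology of $QX_n$ is bounded below uniformly in $n$, because there are finitely many states. So, after applying $Q$, each of the above objects has cohomology only in degrees at least $sn-O(1)$. Thus $X$ is negligible.

By Lemma~\ref{lem:generate}, every $P_\tau$ is negligible. By~\eqref{eq:trace}, the complex $\tr QT^n$ has no cohomology in degrees less than $sn-O(1)$. This complex is the cone of $\tr\Gamma T^n\to\tr T^n$, and Proposition~\ref{prop:trace} completes the proof.
\end{proof}

\section{Grids with toric boundary conditions}\label{sec:torus}

Recall that $N=5k+2$ and $\ell=2k+2$. Let $g=\gcd(\ell,6)$. Since $2N=5\ell-6$, we also have $g=\gcd(\ell,2N)$. Fix $n\ge3$, and consider the integers $r$ such that
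$$
J=2Nr-(2k+1)n\ \ge\ 0 .
$$
For each of them, write $J=\ell i+j$ with $0\le j<\ell$, and put $\eta=(-1)^{N(n+r+1)}$. Define a graded group $E_r$ by the following table; it is zero in the degrees not listed.
$$
\begin{array}{l|l}
J=0 & \Z^{2N}\hbox{ in degree }Nr\\[2pt] \hline
j>0,\ \eta=1 & \Z\hbox{ in each of the degrees }Nr-2i-1\hbox{ and }Nr-2i\\[2pt]
j>0,\ \eta=-1 & \Z/2\hbox{ in degree }Nr-2i\\[2pt] \hline
j=0,\ i>0,\ \eta=1 & \Z^{g-1}\hbox{ in degree }Nr-2i,\hbox{ and}\\
 & \Z^{g-1}\oplus\Z/(\ell/g)\hbox{ in degree }Nr-2i+1\\[2pt]
j=0,\ i>0,\ \eta=-1 & \Z^{g}\hbox{ in each of the degrees }Nr-2i\hbox{ and }Nr-2i+1
\end{array}
$$

\begin{Theorem}\label{thm:main}
Let $k\ge2$ and $N=5k+2$. There is a constant $\kappa$, depending only on $N$, such that, for all $n\ge3$ and all $d<(k+\frac35)n-\kappa$,
$$
H^d(\Tor(N,n))\ \cong\ \bigoplus_r\left(E_r^d\oplus E_r^d\right).
$$
For each $d$, at most one value of $r$ contributes.
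\end{Theorem}

\noindent{\bf Remark.} The group $E_r$ lies in degrees
\begin{equation}\label{eq:where}
\left(k+\tfrac12\right)n+\frac{k-1}{\ell}\,J+O(1).
\end{equation}
The case $J=0$ occurs exactly when $2N$ divides $n$. It contributes $4N$ classes, one for each minimal state, and these correspond to rhombus tilings in Jonsson's formula~\cite{J1}. Every other $E_r$ has Euler characteristic zero, and is invisible in the partition function.

\begin{proof}
By Proposition~\ref{prop:approx}, it suffices to compute the cohomology of $\tr\Gamma T^n$. The two families of minimal states contribute isomorphic direct summands, and we treat the family $(F_c)$.

\medskip\noindent\emph{Reduction to Hochschild homology.}
In the term of $\tr\Gamma T^n$ indexed by $L_0,\dots,L_p$, the variables $\sigma$ and $\tau$ occur only in the factors $L_p(\sigma)$ and $\Hom(L_0,T^nP_\tau)$. Summing over them gives the result of applying $\Hom(L_0,T^n(\cdot))$ to the resolution~\eqref{eq:koszul} of $L_p$. Hence $\tr\Gamma T^n$ is quasi-isomorphic to the Hochschild complex
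$$
\bigoplus_{p\ge0}\ \bigoplus_{L_0,\dots,L_p}
\Hom(L_0,T^nL_p)\otimes\Hom(L_1,L_0)\otimes\cdots\otimes\Hom(L_p,L_{p-1})\,[p].
$$
Filter it by $p$. The second page of the spectral sequence is the graded Hochschild homology of $B$ with coefficients in the bimodule $\bigoplus_{c,c'}\Ext^*(F_{c'},T^nF_c)$.

Composing the isomorphisms~\eqref{eq:theta} gives isomorphisms $\Theta_c:F_{c-n}\to T^nF_c$. The bimodule has a basis formed by the classes $\Theta_c\beta^h$, with $0\le h<\ell$. By~\eqref{eq:epsilon} and Lemma~\ref{lem:sign},
\begin{equation}\label{eq:twist}
T^n(\beta_c)\,\Theta_c=\epsilon'_c\,\Theta_{c+5}\,\beta_{c-n},
\qquad\hbox{with}\quad \prod_c\epsilon'_c=(-1)^{Nn}.
\end{equation}

\medskip\noindent\emph{The second page.}
We use the resolution $W$. The resulting complex has a basis of elements $\Theta_c\beta^h\otimes[\gamma]$, where $0\le h<\ell$, the path $\gamma$ starts at $c$ and has length $w_p$, and $\beta^h\gamma$ ends at $c-n$. The differential preserves the total length $J=h+w_p$. The condition on the endpoint is $5J\equiv-n\pmod{2N}$. Equivalently, $J=2Nr-(2k+1)n$ for some integer $r$.

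A path of length $J$ starting at $c$ has degree $\frac12(J+\pi(c)-\pi(c+J))$. The class $\Theta_c$ has degree $\frac12((2k+1)n-\pi(c)+\pi(c+n))$. Since $J\equiv n\pmod 2$, all basis elements of length $J$ have internal degree
$$
e=\tfrac12\bigl(J+(2k+1)n\bigr)=Nr .
$$
Those that come from $W_p$ have total degree $Nr-p$.

Fix $J=\ell i+j$. The condition $0\le J-w_p<\ell$ leaves only $p=0$ if $J=0$. It leaves $p\in\{2i,2i+1\}$ if $j>0$, and $p\in\{2i-1,2i\}$ if $j=0<i$. For each allowed $p$ there is one basis element $u_c$ for each $c\in\Z/2N$.

In~\eqref{eq:W}, a factor to the left of the bracket is absorbed by $\Theta_c\beta^h$. A factor to the right is moved round to the front, where it acts through $T^n$. Moving an element of degree $\delta$ in this way costs the Koszul sign $(-1)^{\delta(e-\delta)}=(-1)^{\delta(e-1)}$. By~\eqref{eq:twist}, each arrow that is moved therefore acts as the operator
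$$
t:u_c\longmapsto\epsilon'_c\,(-1)^{\pi(c)(e-1)}\,u_{c+5}.
$$
This is a signed cyclic permutation, and
$$
t^{2N}=(-1)^{Nn}(-1)^{N(e-1)}=\eta .
$$
Put $\Lambda=\Z[t]/(t^{2N}-\eta)$ and $\phi_m=1+t+\dots+t^{m-1}$. For $J>0$, the part of length $J$ of our complex is
$$
\Lambda\xrightarrow{\ 1-t\ }\Lambda\quad\hbox{if }j>0,
\qquad\qquad
\Lambda\xrightarrow{\ \phi_\ell\ }\Lambda\quad\hbox{if }j=0,
$$
the map going from the larger value of $p$ to the smaller one. In both cases the kernel is free, and has the same rank as the cokernel. The cokernels are as follows.
\begin{itemize}
\item If $j>0$, the cokernel is $\Z/(1-\eta)$.
\item If $j=0$ and $\eta=1$, the relations $t^{2N}=1$ and $t^\ell=1$ give $t^g=1$. The cokernel is
$$
\Z[t]\big/\bigl(t^g-1,\ (\ell/g)\phi_g\bigr)\cong\Z^{g-1}\oplus\Z/(\ell/g).
$$
\item If $j=0$ and $\eta=-1$, then $N$ and $k$ are odd. So $2N/g$ is odd and $\ell/g$ is even. In the cokernel $t^{2g}=1$, and hence $t^g=t^{2N}=-1$. Conversely, $t^g+1$ divides both $t^{2N}+1$ and $\phi_\ell$. The cokernel is $\Z[t]/(t^g+1)\cong\Z^g$.
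\end{itemize}
Thus the second page is $\bigoplus_rE_r$.

\medskip\noindent\emph{Degeneration.}
The allowed values of $p$ satisfy $2J/\ell-2<p<2J/\ell+1$. For $r'>r$, any degree occurring in $E_{r'}$ therefore exceeds any degree occurring in $E_r$ by more than
$$
N\Bigl(1-\frac4\ell\Bigr)-3=\frac{(5k+2)(k-1)}{k+1}-3\ \ge\ 1 .
$$
A higher differential raises the total degree by $1$, so it cannot connect two different values of $r$. It lowers $p$ by at least $2$, so it vanishes within each $E_r$ as well. Finally, each total degree contains at most one non-zero term of the second page, and there is no extension problem.
\end{proof}

\begin{Corollary}\label{cor:torsion}
Let $m\ge2$. There exists $\delta>0$ such that, for all large $n\equiv6\pmod{12}$, at least $\delta n$ integral homology groups of $\Sigma(\Tor(15m-3,n))$ have a direct summand $\Z/m$. In particular, every finite abelian group embeds in the total homology of the independence complex of some toric square grid.
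\end{Corollary}
\begin{proof}
Take $k=3m-1$, so that $N=15m-3$, $\ell=6m$ and $g=6$. We have $J\equiv n-6r\pmod\ell$. Hence $j=0$ exactly when $r\equiv n/6\pmod m$. For these values of $r$ we have $\eta=1$: if $m$ is odd then $N$ is even, and if $m$ is even then $r$ is odd while $n$ is even. So $E_r$ has a summand $\Z/m$ as soon as $J>0$.

By~\eqref{eq:where}, the number of such $r$ for which $E_r$ lies in the range of Theorem~\ref{thm:main} grows linearly with $n$. By the universal coefficient theorem, homology has the same torsion as cohomology, one degree lower. Finally, every finite abelian group embeds in a power of some $\Z/m$.
\end{proof}

\section{Final comments and perspectives}

\subsection{Other degrees and other circumferences}
Theorem~\ref{thm:main} describes only the bottom of the cohomology, and only for tori that are long compared with their circumference. The value $k+\frac35$ comes from the simple estimate of Lemma~\ref{lem:gap}, and we have not tried to optimize it or the constant $\kappa$.

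Lemmas~\ref{lem:generate}, \ref{lem:step} and~\ref{lem:density} do not use the residue of $N$ modulo $5$. For other residues, and in higher degrees, one has to understand states with several defects. Those with $z=\bar a=0$ correspond to subsets of $\Z/2N$ whose consecutive elements differ by $4$ or $5$. Computing the twisted Hochschild homology of their $\Ext$ algebras would be a natural next step.

\subsection{Open boundary conditions}
The functor $T$, together with Lemma~\ref{lem:serre} and Proposition~\ref{prop:trace}, makes sense when the cycle $V$ is replaced by any graph. For a path, the cochain complex of the ordinary rectangle with $n$ rows is $(T^nP_\emptyset)(\emptyset)$. This is a matrix entry of $T^n$ and not a trace. The torsion found here arises from a trace, taken round the cycle of positions of the defect, so our argument says nothing about rectangles. Whether their independence complexes are always wedges of spheres, as they are in width at most $6$~\cite{MW1,MW2}, remains open.

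\end{document}
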